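# Physical Existence and Linear Stability of Anisotropic Relativistic Stars with Causal Elastic Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact anisotropic interiors are usually declared physical and stable after several inequalities have been checked on the static solution. Such tests specify no matter model and do not control perturbations. We first show that every star passing them is an exact equilibrium of an explicit elastic solid whose wave speeds are all real and subluminal. We then derive pointwise conditions under which this star has non-negative perturbation energy and no growing mode. The result covers radial, polar and axial perturbations of every multipole order, including those of the metric. Finally, for every mass and radius with $2M/R\le 3/5$, we give a closed-form anisotropic solution and prove that it meets both the usual tests and the new conditions. No graphical or numerical evidence is used.

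## 1 Introduction

Exact solutions of the Einstein equations have served as stellar models since Schwarzschild's work. Bowers and Liang [1] showed that unequal radial and tangential pressures can change the mass and redshift of a star considerably, and many anisotropic interiors have been constructed since. They are screened by a standard list of conditions, reviewed by Ivanov [2]. In that list, stability is represented by the cracking test [3] and the adiabatic index [4]. Sharif, Naseer and Shadab [5] recently presented two solutions and argued from plots, for six observed masses and radii, that they pass these tests and are stable.

An equilibrium profile does not determine how matter responds to a deformation, so these tests cannot decide stability. Deshpande and Pandya [6] found that one equilibrium can be radially stable or unstable according to the response assumed. Lau et al. [7] found numerically that anisotropic stars obeying the energy and causality conditions can have growing nonradial modes.

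Relativistic elasticity [8, 9] provides anisotropic matter with an action. Its radial perturbations were studied in [10, 11] and its axial perturbations in [12, 13]. Polar perturbations of sheared stars are the subject of the recent preprint [14]. For Newtonian fluids, nonradial stability follows from the Antonov–Lebovitz theorem [15, 16]. When $p_t>p_r$ there is a further difficulty: tangentially compressed layers tend to buckle, especially near a free surface [17]. We know of no earlier proof that a relativistic star with $p_t>p_r$ and causal matter is stable in all sectors. This paper gives one.

Section **2** presents the field equations and the matter model. Section **3** lists the acceptability conditions and states the stability theorem, which is proved in section **4**. Section **5** gives an exact solution covering all six stars of [5], and section **6** summarizes the results.

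## 2 Static Sphere, Field Equations and Elastic Source

We use geometrized units and absorb a factor $8\pi$ into the density and pressures. The line element is

$$ds^2=-A^2dt^2+B^2dr^2+r^2d\Omega^2,\qquad B^{-2}=1-\frac{2m}{r}.\tag{1}$$

**A prime denotes $d/d\ell$, where $d\ell=B\,dr$ is proper length.** Put

$$\Pi=p_t-p_r,\quad h=\rho+p_r,\quad w=\frac{2m}{r^3},\quad \Sigma=3w-\rho,\quad g=\frac{A'}{A},\quad H=\frac{2}{rB},\quad \gamma=\frac{2g}{H}.$$

The field equations are

$$gH=w+p_r,\qquad H'=\Sigma-\frac2{r^2}=gH-\frac{H^2}2-h,\qquad g'+g^2+gH=\frac{3gH-\Sigma}2+\Pi.\tag{2}$$

They imply

$$p_r'=-hg+H\Pi,\qquad \Sigma'+\tfrac32H\Sigma=-\rho',\qquad \gamma=\tfrac12r^2B^2(w+p_r).\tag{3}$$

The gravitational and anisotropic forces are $f_g=-hg$ and $f_a=H\Pi$.

An elastic body carries a fixed material metric $\hat q$. Let $\nu_1^2,\nu_2^2,\nu_3^2$ be its eigenvalues relative to the physical rest-frame metric. The energy density depends on the $\nu_i$ and on the material point. The matter Lagrangian is $-\rho$, and the principal pressures are $p_i=\nu_i\,\partial\rho/\partial\nu_i-\rho$ [9]. We take

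$$\rho=V+U(\nu_1\nu_2\nu_3)^{1+c^2}+\frac\kappa2(\nu_1^2+\nu_2^2+\nu_3^2).\tag{4}$$

Here $\kappa>0$ and $0<c<1$ are constants. The functions $V$ and $U>0$ are carried with the matter and describe a frozen composition gradient. The limit $c=1$ is a stratified version of the rigid laws considered in [18].

With $f=(1+c^2)U(\nu_1\nu_2\nu_3)^{1+c^2}$, Eq. (4) gives $\rho+p_i=f+\kappa\nu_i^2$. In a local rest frame, the principal part of the Lagrangian for a small displacement $\mathbf d$ is

$$\frac f2\left(|\dot{\mathbf d}|^2-c^2(\operatorname{div}\mathbf d)^2\right)+\frac\kappa2\sum_i\nu_i^2\left(\dot d_i^2-|\nabla d_i|^2\right).$$

The resulting eigenvalue problem is symmetric. A wave with unit direction $\mathbf k$ and unit polarization $\mathbf e$ has

$$v^2=\frac{c^2f(\mathbf e\cdot\mathbf k)^2+\kappa\sum\nu_i^2e_i^2}{f+\kappa\sum\nu_i^2e_i^2}\in(0,1).\tag{5}$$

Thus all wave speeds are real, non-zero and subluminal, in every direction and every state of strain.

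## 3 Acceptability and Stability Criteria for Relativistic Models

We call a star *acceptable* if it meets the following conditions, which contain the requirements of [5].

- $A$ and $B$ are positive, increasing, smooth functions of $r^2$ with $B(0)=1$. They match the Schwarzschild metric at $r=R$, where $p_r=0$. Also $m/r<0.44$, which implies the redshift bound of [5].
- $\rho$, $p_r$ and $p_t$ are positive for $r<R$ and have negative derivatives with respect to $r^2$ on $[0,R]$.
- The trace condition $\rho\ge p_r+2p_t$ holds. It implies the other energy conditions.
- The ratios $v_j^2=dp_j/d\rho$ satisfy $0<v_t^2<v_r^2<1$.
- Both adiabatic indices $\Gamma_j=(\rho+p_j)v_j^2/p_j$ exceed $4/3$.

In such a star $\Pi$ increases from zero, $\Sigma\ge\text{const}\cdot r^2>0$, $p_r\le\rho/3\le w$ and $\rho(R)>0$.

**Proposition 1.** *Every acceptable star is an exact static solution of the Einstein equations with the matter (4), for any $c\in(0,1)$ and any $\kappa$ with $\Pi(R)<\kappa<\rho(R)+\Pi(R)$.*

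*Proof.* Take $\hat q=(1-\Pi/\kappa)\,d\ell^2+r^2d\Omega^2$, which is smooth and positive definite. Then $\nu_1^2=1-\Pi/\kappa$ and $\nu_2=\nu_3=1$. Choose $U$ so that $f=\rho+p_t-\kappa>0$, and choose $V$ so that (4) equals the given density. The relation $\rho+p_i=f+\kappa\nu_i^2$ reproduces both pressures. The matter equations follow from the Bianchi identity, and the surface is free because $p_r(R)=0$. ∎

We describe perturbations in coordinates that move with the matter and are extended into the vacuum. The metric is then the only unknown. Perturbations are smooth on each side of the surface and $C^1$ across it, which expresses the junction conditions. They decay rapidly at spatial infinity.

A *growing mode* is such a solution of the linearized equations proportional to $e^{\varsigma t}$ with $\operatorname{Re}\varsigma>0$. This includes all unstable outgoing modes, since these decay exponentially in space. We call the star *linearly stable* if the conserved energy of section 4.1 is non-negative and every growing mode is a coordinate transformation.

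**Theorem 1.** *For an acceptable star, put*

$$\kappa=4\Pi(R),\qquad N=\frac{-g\rho'-\Pi\Sigma}{g^2}.$$

*Suppose that, for $0<r\le R$,*

$$\frac{2m}r\le\frac23,\qquad N>0,\qquad \frac hN+\frac{2\kappa}h\le1.\tag{6}$$

*Then, for all $c<1$ sufficiently close to $1$, the elastic star of Proposition 1 is linearly stable against all nonradial perturbations. Suppose also that, for some constant $\alpha$, the function $G=\alpha p_r+4\kappa-2\Pi$ satisfies*

$$G\left(3-\frac Gh\right)>h\gamma(4+\gamma-\alpha)+(2\alpha-4+4\gamma)\Pi+p_r\left[2\alpha\gamma+\left(\frac\alpha2-1\right)r^2B^2h\right]\tag{7}$$

*on $[0,R]$. Then, for $c$ close to $1$, the star is linearly stable against all perturbations.*

These conditions involve only the static solution. The following special case is easy to apply.

**Corollary.** *Every acceptable star with $v_r^2\le1/3$, $f_a\le|f_g|/5$ and $\gamma\le5/9$ throughout is a linearly stable equilibrium of the matter (4).*

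At the surface, the last hypothesis reads $2M/R\le10/19$.

*Proof.* Equation (3) gives $2m/r\le10/19$ and $-\rho'\ge\frac{12}5hg$. Since $\Sigma\le3gH$ and $H\Pi\le hg/5$, we have $\Pi\Sigma\le\frac35hg^2$, so $N\ge\frac95h$. Also $\Pi\le h\gamma/10$, so $\kappa\le\frac29\rho(R)$. This proves (6).

Take $\alpha=41/9$. From $h\ge\rho(R)+4p_r$ we get $G\le\frac89h+p_r$. The left side of (7) is therefore at least $(\alpha p_r+\frac72\kappa)(\frac{19}9-p_r/h)$. Moreover

$$r^2B^2h\le\frac{10}3\,\frac{h}{h+2p_r}\le\frac{10}3\left(1-\frac{p_r}h\right).$$

Hence the right side is at most $\frac{22}3\Pi+\alpha p_r(\frac{19}9-p_r/h)$, which is smaller. ∎

## 4 Energy of Linear Perturbations

### 4.1 Conserved energy

We use the canonical energy method, with the kinetic–potential splitting and maximal slicing of [19]. Let $q$ be the spatial metric, $\mathcal R$ its scalar curvature, $\beta$ the shift and $K=(\dot q-\mathcal L_\beta q)/2A$ the extrinsic curvature. The second-order Lagrangian is

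$$\mathcal T-\mathcal V+\int\delta A\left(\tfrac12\delta\mathcal R-\delta\rho\right)dV,$$

where

$$\mathcal T=\frac12\int A\left[|K|^2-(\operatorname{tr}K)^2+A^{-2}(\rho q_{ij}+p_{ij})\beta^i\beta^j\right]dV.$$

The potential energy $\mathcal V$ is the second-order part of $\int A(\rho-\frac12\mathcal R)\,dV$ as a functional of $q$, with $A$ fixed. Varying $\delta A$ gives the constraint $\delta\mathcal R=2\delta\rho$. Varying $\beta$ gives $\delta\mathcal T/\delta\beta=0$. Since $\mathcal T$ is quadratic in $(\dot q,\beta)$, the conserved energy is $\mathcal T+\mathcal V$.

A change $t\to t+T$ keeps the coordinates comoving and leaves $\delta q$ unchanged. It adds $A^{-1}\nabla\cdot(A^2\nabla T)$ to $\operatorname{tr}K$. Solving this elliptic equation with $T=O(1/r)$, we arrange $\operatorname{tr}K=0$. Then $\mathcal T\ge0$. No energy flux at infinity is introduced, because $\beta=O(r^{-2})$ and $K=O(r^{-3})$.

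**Lemma 1.** *If $\mathcal V\ge0$ whenever $\delta\mathcal R=2\delta\rho$, the star is linearly stable. The same holds in each harmonic sector separately.*

*Proof.* The energy is non-negative. For the real or imaginary part of a growing mode, it is constant and tends to zero as $t\to-\infty$. Hence $\mathcal T=0$, so $K=0$ everywhere and $\beta=0$ in the star. Thus $\varsigma\,\delta q=\mathcal L_\beta q$, and the coordinate change generated by $\beta/\varsigma$ removes both $\delta q$ and $\beta$. The remaining perturbation obeys $\nabla^2\delta A=\frac12(\rho+p_r+2p_t)\delta A$ and decays. It vanishes by the maximum principle. ∎

### 4.2 Potential energy and axial perturbations

Write the perturbed spatial metric as

$$q=e^{2n}d\ell^2+r^2e^\theta(e^{2\sigma})_{ab}\left(dx^a+\frac{s^a}rd\ell\right)\left(dx^b+\frac{s^b}rd\ell\right).$$

Here $\sigma$ is trace-free, and indices refer to the unit sphere, with area element $d\omega$. In the star, $(n,\theta,s,\sigma)$ is the strain. For any elastic material, define the quadratic form $\mathcal E$ by

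$$e^{n+\theta}\rho[q]=\rho-p_rn-p_t\theta+\tfrac12\left(\mathcal E-p_rn^2-2p_rn\theta-p_t\theta^2\right)+\dots$$

In particular $\delta\rho=-hn-(h+\Pi)\theta$. In the vacuum $\mathcal E=0$.

For the material of Proposition 1, $\nu_1\nu_2\nu_3\propto e^{-n-\theta}$ and

$$\sum\nu_i^2=e^{-2n}\left(1-\Pi/\kappa+|s|^2\right)+e^{-\theta}\operatorname{tr}e^{-2\sigma}.$$

Expanding (4) gives

$$\mathcal E=hn^2+2(h+\Pi-2\kappa)n\theta+(h+\Pi-\kappa)\theta^2+\kappa\left(|s|^2+2|\sigma|^2\right)-(1-c^2)f(n+\theta)^2.\tag{8}$$

The spheres $\ell=\text{const}$ have area element $da=r^2e^\theta d\omega$ and mean curvature $\mathcal H=e^{-n}(H+\chi)$, where $\chi=\theta'-\operatorname{div}(s/r)$. Let $\mathcal K$ be their Gauss curvature, $\Xi$ their trace-free second fundamental form and $\partial_\perp$ their unit normal. With div and $\Delta$ taken in their induced metric, the Gauss and Riccati equations give

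$$\tfrac12\mathcal R=\mathcal K-\partial_\perp\mathcal H-\tfrac34\mathcal H^2-\tfrac12|\Xi|^2-e^{-n}\Delta e^n.\tag{9}$$

After integration by parts, the functional defining $\mathcal V$ becomes, up to terms unaffected by the perturbation,

$$\int A\left\{e^n\left(\rho-\mathcal K+\tfrac12|\Xi|^2\right)-e^{-n}\left[g(H+\chi)+\tfrac14(H+\chi)^2\right]\right\}da\,d\ell.$$

We expand it using $\oint\mathcal K\,da=4\pi$, $\oint\chi\,da=\oint\theta'da$ and $gH+H^2/4=r^{-2}+p_r$. Apart from $\mathcal E$, the terms in $n\theta$ cancel. By (2), those in $\theta^2$ and $\theta\theta'$ sum to $-\frac12[Ar^2(g+H/2)\theta^2]'$, which integrates to zero. With $\eta=\delta\mathcal H=\chi-Hn$, we obtain

$$2\mathcal V=\int Ar^2\left\{\mathcal E+|\Xi|^2-\tfrac12\eta^2+2g\eta n-2n\,\delta\mathcal K\right\}d\ell\,d\omega.\tag{10}$$

Different harmonics and parities decouple. The nonradial result holds for a general material.

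**Proposition 2.** *Let an acceptable star with $2m/r\le2/3$ and $N>0$ be an equilibrium of any elastic material. Suppose that a constant $\kappa$ satisfies $4\Pi\le\kappa\le\rho/2$ and*

$$\mathcal E\ge\frac{\delta\rho^2}N+\kappa\left(\tfrac53n^2+\tfrac23\theta^2+|s|^2+2|\sigma|^2\right).\tag{11}$$

*Then $\mathcal V\ge0$ for all nonradial perturbations obeying the constraint.*

Condition (6) implies these hypotheses for the material (4). Evaluated at the surface it gives $\kappa\le\rho(R)/2$, so $z=1+\Pi/h$ lies in $[1,9/8]$. At $c=1$, the $(n,\theta)$ part of (8) is

$$\left(h-\frac{2\kappa}z\right)\frac{\delta\rho^2}{h^2}+\frac{2\kappa}zn^2+\left[z(2\kappa-\Pi)-\kappa\right]\theta^2\ \ge\ \frac{\delta\rho^2}N+\frac{16\kappa}9n^2+\frac{3\kappa}4\theta^2.$$

The surplus over (11) absorbs the last term of (8) when $c$ is close to $1$.

For axial perturbations $n=\theta=\eta=0$, so (10) is non-negative. The next two subsections prove Proposition 2 for polar perturbations.

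### 4.3 Polar perturbations

Let $Y$ be a real normalized harmonic of degree $l\ge1$, and put $L=l(l+1)$ and $\lambda=L-2$. Scalar perturbations are multiples of $Y$, and we use the same letters for their amplitudes. Write $s^a=s\nabla^aY$ and $\sigma_{ab}=(\tau/L)(\nabla_a\nabla_bY)^{\rm TF}$, with $\tau=0$ for $l=1$. Define

$$\psi=\theta+\tau,\qquad j=\tau'-\frac{Ls}r,\qquad \Lambda=\frac\lambda{r^2}+\Sigma.$$

Then $\eta=\theta'+Ls/r-Hn$ and $\delta\mathcal K=\lambda\psi/2r^2$. The angular integrals of $|s|^2$, $2|\sigma|^2$ and $|\Xi|^2$ are $Ls^2$, $\lambda\tau^2/L$ and $\lambda j^2/2L$. The definitions and the linearization of (9) give

$$\psi'=\eta+Hn+j,\qquad \delta\rho=\frac{\lambda\psi}{2r^2}-\eta'-\frac32H\eta+\Lambda n.\tag{12}$$

Equation (10) becomes $2\mathcal V=\int(Ar^2\mathcal E+\mathcal I)\,d\ell$, where

$$\mathcal I=Ar^2\left\{\frac\lambda{2L}j^2-\frac12\eta^2+2g\eta n-\frac\lambda{r^2}n\psi\right\}.$$

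As in Moncrief's treatment of the vacuum [20], we use the constraint to rearrange this indefinite form. Define $D>0$, $W$, $X$, $\xi$ and $J$ by

$$D=\Sigma+\frac{2g\lambda}{r^2(H+2g)},\qquad DW=\eta-\frac{\lambda\psi}{r^2(H+2g)},$$

$$X=\frac{\psi-HW}{H+2g},\qquad \xi=W+X,\qquad J=j+\frac{L\xi}{r^2}.$$

Equivalently,

$$\psi=H\xi+2gX,\qquad \eta=\Lambda W+\frac{\lambda X}{r^2}.\tag{13}$$

**Lemma 2.** *On each side of the surface, with $N=0$ in the vacuum,*

$$\mathcal I=\Phi'+Ar^2\left\{2gW\delta\rho+Ng^2W^2+\frac\lambda{r^2}\left(2g^2X^2-\Pi\xi^2\right)+\frac\lambda{2L}J^2\right\},\tag{14}$$

*where*

$$\Phi=A\left[r^2gDW^2-\frac{\lambda\psi^2}{2(H+2g)}\right].$$

*The total contribution of $\Phi'$ to $2\mathcal V$ is non-negative.*

*Proof.* Regard $\mathcal I$ as a symmetric bilinear form in $P=(n,\psi,\eta,j)$. By (2) and (3), the quadruple $P_W=(W',HW,\Lambda W,-LW/r^2)$ solves (12) with $\rho'W$ in place of $\delta\rho$. For any solution $P$ of (12), substituting for $\psi'$, $\eta'$ and $g'$ gives

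$$\mathcal I(P,P_W)=\left[AW\left(r^2g\eta-\tfrac\lambda2\psi\right)\right]'+Ar^2W(g\,\delta\rho-\Pi\eta).\tag{15}$$

By (13), $\tilde P=P-P_W$ has $\tilde\psi=(H+2g)X$ and $\tilde\eta=\lambda X/r^2$. Eliminate $\tilde n$ with the first of Eqs. (12) and complete the square in $\tilde j$. This yields

$$\mathcal I(\tilde P,\tilde P)=Ar^2\frac\lambda{2L}J^2-\lambda A\left(\frac{X^2}{r^2}+X\tilde\psi'\right).$$

Equations (2) imply $g(H+2g)-(H+2g)'-2/r^2=4g^2-2\Pi$. Therefore

$$\mathcal I(\tilde P,\tilde P)=Ar^2\frac\lambda{2L}J^2+\lambda A(2g^2-\Pi)X^2-\frac\lambda2\left[A(H+2g)X^2\right]'.$$

Now write $\mathcal I(P,P)=\mathcal I(\tilde P,\tilde P)+2\mathcal I(P,P_W)-\mathcal I(P_W,P_W)$ and apply (15) to the last two terms. Using (13), we obtain (14).

At the surface, $\psi$ and $DW$ are continuous, while $D$ jumps upward by $\rho(R)$. Hence $\Phi(R^-)\ge\Phi(R^+)$. At infinity $\Phi\to0$.

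Near the centre $\psi$ is bounded. So is $\delta(\mathcal K-\mathcal H^2/4)$, because it is the perturbation of a sectional curvature of the smooth metric $q$. It follows that $DW=O(r)$. Since $D\ge\text{const}\cdot r^2$, we get $\Phi\to0$ there also. ∎

The terms $\delta\rho^2/N+2gW\delta\rho+Ng^2W^2$ from (11) and (14) form a square. This settles $l=1$, where $\lambda=0$. For $l\ge2$ the exterior integrand is non-negative. The only negative term left is the interior buckling term $-\lambda\Pi\xi^2/r^2$.

### 4.4 Control of buckling

The strain does not bound the buckling term pointwise with a constant independent of $l$. We need an integral estimate of Korn type that holds up to the free surface. Put

$$k=\sqrt\lambda\ge2,\quad u=\frac\xi{rB},\quad y=gX,\quad \zeta=\frac\psi2=u+y,\quad \varepsilon=\kappa r^2,\quad b=\frac\Sigma{3w}.$$

Discard the square just found and use $\lambda/L\ge2/3$ and $\Pi\le\kappa/4$. The remaining interior integrand is at least $\kappa\lambda Ar^2\mathcal F$, where

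$$\mathcal F=\frac{5n^2}{3\lambda}+\frac{Ls^2}\lambda+\frac{(rJ)^2}{2L\varepsilon}+\frac{2y^2}\varepsilon+\frac{2(\theta^2+\tau^2)}{3\lambda}-\frac{B^2u^2}4.$$

**Lemma 3.** *For every $l\ge2$, the integral of $Ar^2\mathcal F\,d\ell$ over the star is non-negative.*

*Proof.* The hypotheses and Eq. (3) give

$$1\le B^2\le3,\qquad 0\le r^2\Sigma\le2,\qquad \frac{3+\gamma}B\le B+\frac2B\le3,\qquad \frac{r\Sigma}{2g}\le3b.$$

They also give $\varepsilon\le r^2\rho/2=\frac32(1-B^{-2})(1-b)\le1-b$. As $b(1-b)\le1/4$, this implies $2/\varepsilon\ge2+8b^2$.

From (12) and (13),

$$r\tau'=Ls+rJ-LBu,\qquad r\zeta'=\frac nB+\frac{rJ}2-\left(1-\frac{r^2\Sigma}2\right)Bu-\frac{r\Sigma}{2g}y.$$

Introduce

$$\varphi=\frac{k[(k-1)\zeta+\tau]}{k^2+1},\qquad \vartheta=\frac{2(k^2+1)}{5kL},\qquad \Psi=\vartheta Ar^3\varphi^2.$$

Since $\Psi(0)=0$ and $\Psi(R)\ge0$, it suffices to prove $\mathcal F\ge\Psi'/Ar^2$. Differentiation gives

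$$\frac{\Psi'}{Ar^2}=\vartheta\frac{3+\gamma}B\varphi^2-2\mu u\varphi+\frac{4\varphi}{5L}\left[\frac{k-1}Bn+Ls+\frac{k+1}2rJ-(k-1)\frac{r\Sigma}{2g}y\right],$$

where

$$\mu=\frac{2B}5\left[1+\frac{k-1}L\left(1-\frac{r^2\Sigma}2\right)\right].$$

Because $L=k^2+2>5(k-1)$, we have $0.4B\le\mu\le0.48B$. For the same reason, the term in $y\varphi$ is bounded by $0.48\,b|y\varphi|\le8b^2y^2+0.0072\varphi^2$. The relation $\theta=2\zeta-\tau$ gives

$$\theta^2+\tau^2=2(k^2+1)\left[\frac{\varphi^2}{k^2}+(\zeta-\varphi)^2\right].$$

Completing the squares in $n$, $s$ and $J$, we find

$$\mathcal F-\frac{\Psi'}{Ar^2}\ge2y^2+\frac43(\zeta-\varphi)^2+2\mu u\varphi-\frac{B^2u^2}4-(C_1+C_2+0.0072)\varphi^2,\tag{16}$$

with

$$C_1=3\vartheta-\frac{4(k^2+1)}{3k^4},\qquad C_2=\frac4{25L}\left[\frac{3(k-1)^2}{5B^2}+k^2+\frac\varepsilon2(k+1)^2\right].$$

For $l=2$, $C_1=1/12$. For $l=3$, $C_1=11/(10\sqrt{10})-11/75<0.21$. For $l\ge4$, $C_1\le6/(5k)-4/(3k^2)$. This bound decreases for $k\ge\sqrt{18}$ and is below $0.21$ at $k=\sqrt{18}$.

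Insert $\varepsilon\le\frac32(1-B^{-2})$ in $C_2$. The bracket is then largest at $B^2=3$, where it equals

$$1.7k^2+0.6k+0.7=\frac{26}{15}L-\frac{(k-9)^2+2}{30}.$$

Thus $C_2<0.278$, and $C_1+C_2+0.0072<1/2$.

Finally, $2y^2+\frac43(\zeta-\varphi)^2\ge\frac45(u-\varphi)^2$ by the Cauchy–Schwarz inequality. The right side of (16) is therefore at least

$$\frac3{10}\varphi^2-2\left(\frac45-\mu\right)u\varphi+\left(\frac45-\frac{B^2}4\right)u^2.$$

This form is non-negative if $(\frac45-\mu)^2+\frac3{40}B^2\le0.24$. The left side is convex in $(B,\mu)$, so only the four vertices of the region $1\le B\le\sqrt3$, $0.4B\le\mu\le0.48B$ need checking. For $B=1$ the values are $0.235$ and $0.1774$. For $B=\sqrt3$ they are below $0.237$ and $0.227$. ∎

This proves Proposition 2 and, with Lemma 1, the first part of Theorem 1.

### 4.5 Radial perturbations

For $l=0$ we have $\eta=\theta'-Hn$ and $\delta\mathcal K=-\theta/r^2$. By (2), the constraint reads

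$$\left[Ar^2\left(\eta-(g-H/2)\theta\right)\right]'=0.$$

Regularity at the centre gives $\eta=(g-H/2)\theta$. With $F_0=2g^2-gH+2/r^2$, Eq. (10) becomes

$$2\mathcal V=\int Ar^2\left\{\mathcal E-\tfrac12(g-H/2)^2\theta^2+F_0n\theta\right\}d\ell.$$

For any function $F$,

$$\left(\frac{Ar^2F\theta^2}{2H}\right)'=Ar^2\left\{Fn\theta+\frac{\theta^2}{2H}\left[F'+F\left(2g+\frac H2+\frac hH\right)\right]\right\}.\tag{17}$$

For $F=F_0$, Eqs. (2) and (3) reduce the square bracket to

$$-H(g-H/2)^2+\frac{2h}H(g^2+2gH-p_r)+(4g-H)\Pi.$$

Subtract (17) with $F=F_0+\alpha p_r$. This function is continuous at the surface, and the boundary terms at the centre and at infinity vanish. The exterior integrand cancels, leaving

$$2\mathcal V=\int_{r<R}Ar^2\left(\mathcal E-\alpha p_rn\theta-\tfrac14S\theta^2\right)d\ell,$$

where

$$S=h\gamma(4+\gamma-\alpha)+(2\alpha-2+4\gamma)\Pi+p_r\left[\alpha(1+2\gamma)+\left(\frac\alpha2-1\right)r^2B^2h\right].$$

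For $\alpha=0$ this is the elastic form of Chandrasekhar's radial energy [21, 10].

At $c=1$, the integrand is positive definite in $(n,\theta)$ exactly when $4(h+\Pi-\kappa)-S>(2h-G)^2/h$. This is condition (7). Since $[0,R]$ is compact, positivity persists for $c$ close to $1$. Lemma 1 completes the proof of Theorem 1. ∎

## 5 Analytical Solution under Anisotropic Elastic Source

Given $M$ and $R$ with $0<2M/R\le3/5$, put

$$x_R=\frac M{2R-5M}\le\frac35,\qquad x=x_R\frac{r^2}{R^2},$$

and take

$$A=\sqrt{1-\frac{2M}R}\,\frac{1+x}{1+x_R},\qquad B^{-2}=1-r^2w,\qquad w=\frac{2M}{R^3}\left(\frac{1+3x_R}{1+3x}\right)^{3/4}.\tag{18}$$

With exponent $2/3$ in place of $3/4$, this is Adler's isotropic solution [22]. Deformations of this kind are standard, and our contribution is the following theorem.

**Theorem 2.** *For every $M$ and $R$ with $0<2M/R\le3/5$, the star (18) is acceptable and has $p_t>p_r$ for $r>0$. It is an equilibrium of the subluminal material (4) that is linearly stable against all perturbations.*

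*Proof.* **Matter variables.** Here $\gamma=2x/(1+x)\in[0,3/4]$, and the field equations give

$$\frac\rho w=\frac34+\frac9{4(1+\gamma)},\qquad \frac\Pi w=\frac\gamma8,\qquad \frac{p_r}w=\frac1{1+x}\left[(1+5x_R)\left(\frac{1+3x}{1+3x_R}\right)^{3/4}-1-5x\right].$$

The metric functions increase and match the exterior. The function $(1+5x)(1+3x)^{-3/4}$ is increasing. Hence $p_r>0$ inside, $p_r(R)=0$, and $p_r/w$ at fixed $x$ is largest when $x_R=3/5$.

Bound the concave function $(1+3x)^{3/4}$ by its tangents at $x=3/5$ and at $x=0$, and use $4(2.8)^{-3/4}<1.85$. Bound the convex function $\rho/w$ by its tangent at $\gamma=1/2$. This gives

$$\frac{p_r}w\le\frac{15-20\gamma}{14},\qquad \frac{p_t}w\le0.85-0.7\gamma,\qquad \frac\rho w\ge\frac{11}4-\gamma.\tag{19}$$

In particular $3p_t<\rho$, so the trace condition holds. Differentiation gives

$$-\frac{\rho'}g=\frac{9(20-\gamma)w}{16(1+\gamma)^2},\qquad -\frac{p_r'}g=h-\frac w4,$$

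$$\frac{\Pi'}g=\frac{(2-\gamma)w-\Sigma}8,\qquad -\frac{p_t'}g=\rho+p_t-\frac w2+\frac\Sigma8.$$

All four are positive, since $\Sigma=9\gamma w/[4(1+\gamma)]<w$ and $\rho\ge\frac{57}{28}w$. Thus the matter variables decrease and $0<v_t^2<v_r^2$.

**Adiabatic indices.** The quantity $(\rho+p_t)(\rho+p_t-w/2)/p_t$ decreases in $p_t$ for $p_t\le0.85w$. Since $(1+\gamma)\rho\ge3w$,

$$\Gamma_r\ge\Gamma_t\ge\frac{16}{180}\cdot\frac{3.85\times3.35}{0.85}>\frac43.$$

**Condition (6).** We have $2m/r\le3/5$ and $\Pi\Sigma/g^2\le\Sigma/4$. With (19),

$$(1+\gamma)^2\frac Nw\ge\frac9{16}(20-2\gamma-\gamma^2),\qquad (1+\gamma)^2\frac hw\le\frac{(1+\gamma)(57+5.5\gamma-20\gamma^2)}{14}.$$

On $[0,3/4]$ the first bound decreases and the second increases. Their values at $\gamma=3/4$ give $h/N<0.62$. Moreover $\kappa=4\Pi(R)\le\frac38w$, so $2\kappa/h\le7/19<0.37$. This proves (6). Also $v_r^2<h/N<1$, which completes acceptability.

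**Condition (7).** Take $\alpha=4$, and at each point measure densities in units of $w$. By (19) and $\kappa\le3/8$,

$$\left(2-\tfrac53\gamma\right)h-G\ge\frac{78-221\gamma+170\gamma^2}{42}>0,$$

because the quadratic has negative discriminant. Also $G>0$ and $G\ge\frac74\gamma+4p_r$. The left side of (7) therefore exceeds $(\frac74\gamma+4p_r)(1+\frac53\gamma)$.

As $r^2B^2h=2\gamma h/(1+p_r)\le2\gamma\rho$, the right side is at most $\rho\gamma^2+\frac12\gamma(1+\gamma)+\gamma p_r(8+\gamma+2\rho)$. The difference of these two bounds is

$$\gamma\left[\frac54+\left(\frac{29}{12}-\rho\right)\gamma-p_r\right]+p_r\left[4-\frac\gamma3-\gamma^2-2\gamma\rho\right].$$

The first bracket is positive by (19) and $\rho\le3$. The second decreases with $\gamma$ and equals $15/112$ at $\gamma=3/4$. Hence (7) holds, and Theorem 1 applies. ∎

The masses and radii adopted in [5] all lie in this range.

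| Star | $M/M_\odot$ | $R$ (km) | $2M/R$ |
|---|---|---|---|
| Her X-1 | 0.85 | 8.1 | 0.310 |
| SAX J1808.4-3658 | 0.90 | 7.951 | 0.334 |
| LMC X-4 | 1.04 | 8.301 | 0.370 |
| SMC X-4 | 1.29 | 8.83 | 0.431 |
| Cen X-3 | 1.49 | 9.178 | 0.479 |
| 4U 1820-30 | 1.58 | 9.1 | 0.513 |

*Remark.* Model I of [5], as printed, cannot be used in place of (18). It has $dA/dr\propto rB$, which gives $\Pi=\Sigma/2$, and its mass function obeys $dw/d(r^2)=-2w^2$. At the centre, Eq. (3) then yields

$$\frac{dp_t}{d(r^2)}=4w^2-\frac14(w+p_r)(3w+p_r).$$

This is positive whenever $0\le p_r\le\rho/3$. That model therefore cannot have positive, decreasing pressures and also obey the trace condition.

## 6 Conclusions

We have supplied anisotropic stellar solutions with a matter action and studied their stability through the full linearized field equations. The results are as follows.

- Every acceptable anisotropic star is an equilibrium of an explicit elastic solid with real, subluminal wave speeds in all directions.
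- The pointwise conditions (6) and (7) give non-negative energy and exclude growing modes of every multipole order and both parities. Under the other hypotheses of Proposition 2, a shear modulus of four times the surface anisotropy suffices to prevent buckling.
- The solution (18) satisfies all these conditions for every $2M/R\le3/5$. This replaces the graphical checks of [5] for six stars by a proof on a continuous range, with dynamical stability included.

Our conditions are sufficient, and we do not claim that they are necessary. They restrict the surface anisotropy to $\Pi(R)<\rho(R)/8$. In the solution (18), the anisotropic force supports between 6% and 13% of the local weight. The solid is stratified and prestressed, and it is not derived from nuclear physics. Decay of perturbations, nonlinear stability and rotation are not addressed.

**Data availability.** This work uses no data beyond the masses and radii quoted from [5].
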